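\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{On the Adolphson--Sperber conjecture for dilated polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber conjectured that a generic toric exponential sum with Newton polytope $\Delta$ is ordinary whenever $p$ is congruent to $1$ modulo the denominator of $\Delta$. This is false in every dimension at least four. We prove that it is true for $m\Delta$, for every $\Delta$, as soon as $m$ exceeds a constant depending only on the dimension. We also prove that a generic toric hypersurface whose Newton polytope is such a dilate is ordinary in every characteristic. Finally, we find all primes at which the universal family of Katz's $(A,B)$-polynomials in at least three variables is generically ordinary over the torus.
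\end{abstract}

\maketitle

\section*{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, and let $\psi$ be a nontrivial additive character of $\F_p$. To a Laurent polynomial
$$f=\sum_{j\in\cA}a_jt^j\in\F_q[t_1^{\pm1},\ldots,t_n^{\pm1}],\qquad \cA\subset\Z^n,$$
one attaches the $L$-function
$$L^*(f,T)=\exp\Big(\sum_{r\geq1}\frac{T^r}{r}\sum_{t\in(\F_{q^r}^*)^n}\psi\big(\mathrm{Tr}_{\F_{q^r}/\F_p}f(t)\big)\Big).$$
Assume that $\Delta=\conv(\cA\cup\{0\})$ has dimension $n$. We call a face of $\Delta$ \emph{outer} if it does not contain the origin. We call $f$ \emph{nondegenerate} if, for every outer face $\delta$, the partial derivatives of $\sum_{j\in\cA\cap\delta}a_jt^j$ have no common zero in the torus over $\overline{\F}_p$.

For $u$ in the cone spanned by $\Delta$, let $w(u)$ be the least $c\geq0$ with $u\in c\Delta$. Summing over the lattice points of this cone, we have
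$$(1-T)^n\sum_uT^{w(u)}=\sum_{i=1}^{n!\,\mathrm{vol}(\Delta)}T^{\mu_i},\qquad 0\leq\mu_i\leq n.$$
The $\mu_i$ are the slopes of the \emph{Hodge polygon}. Adolphson and Sperber \cite{AS} prove that for nondegenerate $f$, the function $L^*(f,T)^{(-1)^{n-1}}$ is a polynomial of degree $n!\,\mathrm{vol}(\Delta)$ whose $q$-adic Newton polygon lies above the Hodge polygon. When the two polygons are equal, $f$ is \emph{ordinary}. We say that $\cA$ is \emph{generically ordinary at $p$} if $f$ is nondegenerate and ordinary for all $(a_j)$ in a nonempty Zariski open subset of $\overline{\F}_p^{\cA}$. We say the same of $\Delta$ when $\cA=\Delta\cap\Z^n$.

The \emph{denominator} $D(\Delta)$ is the least common multiple of the lattice distances from the origin to the outer facets. The conjecture of \cite{AS} states that $\Delta$ is generically ordinary at every prime $p\equiv1\bmod D(\Delta)$. Wan \cite{W1,W2} proves this for $n\leq3$ and disproves it for every $n\geq4$. He also proves it with $D(\Delta)$ replaced by a multiple depending on $\Delta$, and for several special polytopes. These include the polytope of a hypersurface of given degree in projective space, a case also treated by Illusie \cite{I}. More generally, the decomposition theorems of Wan and Le \cite{Le} give the conjecture when the outer facets have regular unimodular triangulations. Yang and Zhang \cite{YZ} prove it for the simplex attached to Katz's $(A,B)$-sums, as predicted by Fu and Wan \cite{FW}. For recent asymptotic results as $p\to\infty$, see Ren \cite{R}.

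We show that every polytope satisfies the conjecture after a dilation which is bounded in terms of $n$ alone.

\begin{theorem}\label{main}
There are positive integers $c_0\leq c_1\leq c_2\leq\cdots$ with the following property. Let $\Delta\subset\R^n$ be an $n$-dimensional lattice polytope containing the origin. Suppose that each outer facet is a translate of $mP$ for some lattice polytope $P$ and some integer $m\geq c_{n-1}$. Then $\Delta$ is generically ordinary at $p$ if and only if $p\equiv1\bmod D(\Delta)$.

In particular, the Adolphson--Sperber conjecture holds for $m\Delta'$ for every $n$-dimensional lattice polytope $\Delta'$ containing the origin and every integer $m\geq c_{n-1}$.
\end{theorem}

No smoothness or simplicity is assumed, the volume is arbitrary, and no prime is excluded. The zeta function of the hypersurface $g=0$ in $\mathbb G_m^n$ is given, up to trivial factors, by $L^*(t_0g,T/q)$. The hypersurface is called ordinary if $t_0g$ is ordinary. The polytope of $t_0g$ has denominator $1$, and its only outer facet is the Newton polytope of $g$. Hence we obtain the following.

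\begin{corollary}\label{hyper}
Let $P\subset\R^n$ be an $n$-dimensional lattice polytope and let $m\geq c_n$. In every characteristic $p$, a generic hypersurface in $\mathbb G_m^n$ with Newton polytope $mP$ is ordinary.
\end{corollary}

The closest earlier statement comes from the theorem of Knudsen, Mumford and Waterman \cite{KKMS}, which gives a regular unimodular triangulation of $mP$ when $m$ is divisible by a constant depending on $P$. Liu \cite{Li} finds unimodular triangulations for all large $m$, again with a bound depending on $P$. Uniform bounds are known for unimodular covers \cite{BG}, and for triangulations in dimension three if regularity is not required \cite{KS,SZ}. Neither of these last two results is enough for the decomposition theorems.

We use the fact that the decomposition theorems do not require a triangulation. After one regular subdivision, each cell may be subdivided again without regard to its neighbours. Call a lattice polytope \emph{decomposable} if finitely many such steps cut it into unimodular simplices. The geometric input to Theorem \ref{main} is the following.

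\begin{theorem}\label{dec}
There are positive integers $c_n$ such that $mP$ is decomposable for every lattice polytope $P$ of dimension at most $n$ and every integer $m\geq c_n$.
\end{theorem}

The proof is by induction on the dimension, with the flatness theorem supplying a direction in which to slice. We first find, for each prime $\ell$, a uniform dilation factor prime to $\ell$. We then show that suitable powers of these factors can be added.

Our last result concerns the sums studied by Katz \cite{K}. Let $A,B,d\geq1$ and $e\geq0$, and consider the universal family of $(A,B)$-polynomials
$$G=t_0^Af(t_1,\ldots,t_n)+g(t_1,\ldots,t_n)+P_B(1/t_0),\qquad \deg f\leq d,\quad\deg g\leq e,\quad\deg P_B\leq B.$$
Square and round brackets denote least common multiples and greatest common divisors. When $g$ does not affect the outer faces, Fu and Wan \cite{FW} prove generic ordinarity for $p\equiv1\bmod[A,dB]$. They ask for the optimal modulus for larger $e$.

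\begin{theorem}\label{katz}
Let $n\geq2$. The above family is generically ordinary at $p$, for its $L$-function over $\mathbb G_m^{n+1}$, if and only if $p\equiv1\bmod N$, where
$$N=\Big[A,\frac{dB}{(A,B,d)}\Big]\ \text{ if }e<\frac{dB}{A+B},\qquad
N=\Big[B,\frac{Ae}{(A,d,e)}\Big]\ \text{ if }e\geq\frac{dB}{A+B}.$$
\end{theorem}

Section 1 recalls the $p$-adic criterion for ordinarity and reduces Theorem \ref{main} to Theorem \ref{dec}. Section 2 contains four constructions with polytopes, and Section 3 combines them to prove Theorem \ref{dec}. Theorem \ref{katz} is proved in Section 4.

\section{Hasse determinants}

The method of this section is due to Wan \cite{W1,W2}, and to Le \cite{Le} for general regular subdivisions. We include the arguments because we need to iterate them.

A \emph{regular subdivision} of a polytope or polyhedral cone is the set of maximal domains of linearity of a convex piecewise linear function on it. A \emph{decomposition} is the result of finitely many steps, each of which replaces one piece by the cells of a regular subdivision of that piece.

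Let $E(x)=\sum e_rx^r\in\Z_p[[x]]$ be the Artin--Hasse exponential. For lattice points $u,v$ in the cone over $\Delta$, put
$$h_{v,u}=\sum_{(r_j)}\prod_{j\in\cA}e_{r_j}a_j^{r_j}\in\F_p[a_j:j\in\cA],$$
where $(r_j)$ runs over the nonnegative integer solutions of
$$\sum r_jj=pv-u,\qquad\sum r_j=pw(v)-w(u).$$
Let $\delta$ be a polytope contained in an outer face. Let $M(\delta)$ be the set of lattice points in the relative interior of the cone over $\delta$. For $c\geq0$, define
$$H(\delta,c)=\det\big(h_{v,u}\big)_{u,v\in M(\delta),\ w(u),w(v)\leq c},$$
where we set $a_j=0$ for $j\notin\delta$. An empty determinant is $1$.

\begin{lemma}\label{crit}
Let $f$ be nondegenerate. If $f$ is ordinary, then $H(\delta,c)$ is nonzero at the coefficients of $f$ for all outer faces $\delta$ and all $c$. Conversely, if this holds for $c\leq n$, then $f$ is ordinary.
\end{lemma}

\begin{proof}
Write $q=p^a$. Let $\pi$ be the zero of $\sum x^{p^i}/p^i$ of valuation $1/(p-1)$ corresponding to $\psi$. Write $\prod_jE(\pi\hat a_jt^j)=\sum F_ut^u$, where $\hat a_j$ is the Teichm\"uller lift. The numbers
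$$U_{v,u}=\pi^{w(u)-pw(v)}F_{pv-u}$$
are integral and reduce to $h_{v,u}$. Put $Q(T)=L^*(f,T)^{(-1)^{n-1}}$. Dwork's trace formula \cite{AS,W1} gives
\begin{equation}\label{dwork}
\det(1-T\Phi)=\prod_{i\geq0}Q(q^iT)^{\binom{n+i-1}{i}},
\end{equation}
where $\Phi$ is a product of $a$ Frobenius conjugates of the matrix $(\pi^{(p-1)w(v)}U_{v,u})$.

Let $I=\{v:w(v)\leq c\}$ and $r=\#I$. By the Cauchy--Binet formula, the coefficient of $T^r$ in (\ref{dwork}) is, up to sign, a sum of cyclic products of $r\times r$ minors. A minor with row set $J$ has valuation at least $\sum_{v\in J}w(v)$, and $I$ is the only set minimizing this sum. So the $q$-adic Newton polygon of (\ref{dwork}) lies above the polygon with slopes $w(v)$. It passes through the vertex $(r,\sum_{v\in I}w(v))$ if and only if $\det(h_{v,u})_{u,v\in I}\neq0$.

By (\ref{dwork}), the generating function of the slopes of $\det(1-T\Phi)$ is that of $Q$ divided by $(1-T)^n$. Since all $\mu_i\leq n$, ordinarity is equivalent to the nonvanishing of these determinants for all $c$, and also to their nonvanishing for $c\leq n$.

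Finally, a term of $h_{v,u}$ satisfies
$$w(pv)\leq w(u)+\sum r_jw(j)\leq w(u)+\sum r_j=w(pv).$$
If $v\in M(\delta)$ for an outer face $\delta$, equality forces $u$ to lie in the cone over $\delta$, and $j\in\delta$ whenever $r_j>0$. The matrix $(h_{v,u})_{u,v\in I}$ is therefore block triangular, with determinant $\prod_\delta H(\delta,c)$.
\end{proof}

\begin{proposition}\label{suff}
Suppose that every outer facet of $\Delta$ has a decomposition into simplices with vertices in $\cA$. Suppose that for each of these simplices, $p-1$ annihilates the quotient of $\Z^n$ by the lattice spanned by its vertices. Then $\cA$ is generically ordinary at $p$.
\end{proposition}

\begin{proof}
We first check nondegeneracy. An outer face $\delta$ of dimension $r-1$ contains $r$ vertices of one of the simplices, and these are linearly independent modulo $p$. The pairs $(a,t)$ with $\sum_{j\in\cA\cap\delta}a_jt^j\,j=0$ thus form a variety of dimension $\#\cA+n-r$. Its fibres over the space of coefficients are stable under the subgroup of the torus on which all $t^j$, $j\in\cA\cap\delta$, are equal. This subgroup has dimension $n-r+1$. Hence the generic fibre is empty, and the generic $f$ is nondegenerate.

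Call a polytope $\delta$ in an outer facet \emph{good} if $H(\rho,c)$ is a nonzero polynomial for every face $\rho$ of $\delta$ and every $c$. By Lemma \ref{crit}, it suffices to show that the outer facets are good.

For each of the given simplices, the sum of $t^j$ over its vertices $j$ is nondegenerate. It is ordinary by Stickelberger's theorem and our assumption on $p$ \cite[Corollary 2.6]{W2}. Lemma \ref{crit}, applied to this polynomial, shows that the simplex is good.

It remains to prove that $\delta$ is good if all cells of a regular subdivision of $\delta$ are good. Let $\theta$ be the convex function defining the subdivision, extended homogeneously to the cone over $\delta$. Give $a_j$ the weight $\theta(j)$. Every term of $h_{v,u}$ has weight at least $p\theta(v)-\theta(u)$. Equality holds exactly when $u$ and all $j$ with $r_j>0$ lie in the smallest cone of the subdivision containing $v$. Hence, for a face $\rho$ of $\delta$, the part of $H(\rho,c)$ of weight $(p-1)\sum_v\theta(v)$ is a block triangular determinant. It equals $\prod_\tau H(\tau,c)$, where $\tau$ runs over the faces of cells whose relative interior lies in that of $\rho$. This product is nonzero.
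\end{proof}

\begin{proposition}\label{nec}
Suppose that some nondegenerate $f$ supported on $\cA$ is ordinary. Let $\delta$ be an outer face, and let $\kappa$ be a homomorphism from $\Z^n$ to an abelian group which vanishes on $\cA\cap\delta$. Then for every $c$, the multiset
$$\{\kappa(v):v\in M(\delta),\ w(v)=c\}$$
is unchanged when its elements are multiplied by $p$.
\end{proposition}

\begin{proof}
Since $H(\delta,c)\neq0$, there is a permutation $\sigma$ of $\{v\in M(\delta):w(v)\leq c\}$ with $h_{v,\sigma(v)}\neq0$ for all $v$. Then $\kappa(\sigma(v))=p\kappa(v)$. This proves the assertion with $w(v)\leq c$ in place of $w(v)=c$. Now take differences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{dec}]
Let $\delta$ be an outer facet at lattice distance $D_\delta$ from the origin. By Theorem \ref{dec}, it has a decomposition into simplices which are unimodular in its affine span. The vertices of each span a subgroup of index $D_\delta$ in $\Z^n$. So the congruence is sufficient by Proposition \ref{suff}.

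For necessity, apply Proposition \ref{nec} to the linear form which equals $1$ on $\delta$, taken modulo $\Z$. It gives $(p-1)w(v)\in\Z$ for all $v\in M(\delta)$. These weights represent every class in $D_\delta^{-1}\Z/\Z$, so $D_\delta$ divides $p-1$.
\end{proof}

\section{Decompositions of polytopes}

Unimodularity and volume always refer to the lattice in the affine span, and a unimodular simplex has volume $1$. We use the following facts without comment.

Cutting by finitely many hyperplanes is a regular subdivision, and so is the stellar subdivision of a simplex at a point. Every polytope has a regular triangulation without new vertices. A decomposition of $P$ gives one of the cone over $P$. If $P'\to P$ is an affine map, then by pulling back the convex functions, a decomposition of $P$ gives a decomposition of $P'$ in which every piece is the preimage of a piece. If the final pieces of a decomposition are lattice polytopes, so are the intermediate ones.

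The first lemma is a standard construction; compare \cite{HPPS}.

\begin{lemma}\label{cayley}
Let $d_1,\ldots,d_r$ be nonnegative integers, not all zero. The polytope
$$\Big\{(t,y)\in\R_{\geq0}^r\times\R_{\geq0}^{s+1}:\ \sum t_j=1,\ \ \sum y_i=\sum d_jt_j\Big\}$$
is decomposable. Consequently, integral dilates and products of decomposable polytopes are decomposable.
\end{lemma}

\begin{proof}
Put $U_i=y_1+\cdots+y_i$ for $1\leq i\leq s$. Choose linear forms $0=\lambda_0,\lambda_1,\ldots,\lambda_e=\sum d_jt_j$ such that each $\lambda_{k+1}-\lambda_k$ is one of the $t_j$. Cut by all hyperplanes $U_i=\lambda_k$. On a cell, $U_i$ lies between $\lambda_{k(i)}$ and $\lambda_{k(i)+1}=\lambda_{k(i)}+t_{j(i)}$. Put $V_i=U_i-\lambda_{k(i)}$, and cut the cell by the hyperplanes $V_i=V_{i'}$ with $j(i)=j(i')$.

Each resulting piece is defined by $\sum t_j=1$ and one chain
$$0\leq V_{i_1}\leq V_{i_2}\leq\cdots\leq t_j$$
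for each $j$, because these chains determine the signs of all $U_{i+1}-U_i$. The successive differences in the chains are lattice coordinates with sum $1$. So the piece is a unimodular simplex.

The cases $r=1$ and $d_1=\cdots=d_r=1$ are dilates and products of unimodular simplices. The last assertion follows.
\end{proof}

The next lemma uses the concentric subdivisions of \cite{KKMS}, which also underlie \cite{Li}. We only apply it to polytopes of bounded volume.

\begin{lemma}\label{small}
Let $P$ be a lattice polytope of dimension $n\geq2$ and volume at most an integer $V$. Then $k^VP$ is decomposable for every integer $k\geq n$.
\end{lemma}

\begin{proof}
By triangulation and induction on $V$, it suffices to decompose $kS$, for a non-unimodular simplex $S$, into lattice simplices of volume smaller than that of $S$.

Use barycentric coordinates $x_0,\ldots,x_n$ on the cone over $S$. The vertices of $S$ are the unit vectors $e_i$, and the lattice strictly contains $\Z^{n+1}$. Choose a lattice point $g\neq0$ with $0\leq g_i<1$, and say $g_0>0$. Then $a=\sum g_i$ is an integer with $1\leq a\leq n$. The hyperplanes $x_0=1,\ldots,k-a$ cut $kS$ into translates of $aS$ and of the slabs
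$$Y_b=\{x\in bS:x_0\leq1\},\qquad a<b\leq k.$$
Subdivide $aS$ by the concave function $t=\min_{g_i>0}x_i/g_i$. Subdivide $Y_b$ by the concave function
$$t=\min\Big(\frac{1-x_0}{1-g_0},\ \min_{g_i>0}\frac{x_i}{g_i}\Big).$$

Write $x=tg+y$. A cell of $aS$ is given by $t\geq0$, $y\geq0$, $\sum y_j=a(1-t)$ and one equation $y_i=0$ with $g_i>0$. A cell of $Y_b$ is given by
$$t\geq0,\qquad y\geq0,\qquad t+y_0\leq1,\qquad\sum_{j\geq1}y_j=(b-a)t+(b-1)y_0+b(1-t-y_0),$$
together with either one equation $y_i=0$ with $g_i>0$, or the equation $t+y_0=1$. Each cell has the form in Lemma \ref{cayley} with respect to the sublattice on which $t$ and $y$ are integral.

If the equation is $y_i=0$, this sublattice has basis $g$ and $e_j$ $(j\neq i)$, with determinant $g_i$ in absolute value. If the equation is $t+y_0=1$, it is a translate of the lattice with basis $g-e_0,e_1,\ldots,e_n$, with determinant $1-g_0$ in absolute value. The simplices given by Lemma \ref{cayley} thus have $g_i$ or $1-g_0$ times the volume of $S$.
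\end{proof}

A \emph{pair} $(A,Q)$ in $\R^n$ consists of a lattice polytope $A$ and a lattice simplex $Q$ such that $\dim(A+Q)=n$. Its cone is
$$C(A,Q)=\{(x,\alpha,\beta):\ \alpha,\beta\geq0,\ x\in\alpha A+\beta Q\}\subset\R^{n+2}.$$
Let $W$ be the linear space parallel to $Q$, and let $\pi:\R^n\to\R^n/W$ be the projection. We give the quotient the lattice $\pi(\Z^n)$. The pair is \emph{split} if $\pi$ maps $A$ bijectively onto a unimodular simplex. In that case $\Z^n$ is the direct sum of $W\cap\Z^n$ and the lattice spanned by the edges of $A$.

The following lemma lifts a decomposition from the quotient. The pieces left over have a simplex $Q$ of smaller dimension.

\begin{lemma}\label{lift}
Let $(A,Q)$ be a pair with $\dim Q=s$, and suppose that $\pi(A)$ is decomposable. Then $C(A+sQ,Q)$ has a decomposition into cones of pairs $(B,Q')$, where either $Q'$ is a proper face of $Q$, or $Q'=Q$ and $(B,Q)$ is split.
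\end{lemma}

\begin{proof}
We may assume that $0$ is a vertex of $Q$. Call a lattice polytope $B$ \emph{full} if each lattice point of $\pi(B)$ is the image of a lattice point of $B$. The polytope $A+sQ$ is full. Indeed, each of its fibres contains a translate of $sQ$, and hence of the parallelepiped spanned by the edges of $Q$ at $0$.

We prove the conclusion for $C(B,Q)$ whenever $(B,Q)$ is a pair, $B$ is full and $\pi(B)$ is decomposable. We use induction on the number of steps in a decomposition of $\pi(B)$ into unimodular simplices.

The cone is generated by the points $(z,1,0)$ with $z\in B\cap\Z^n$ and the points $(v,0,1)$ with $v$ a vertex of $Q$. Give the former heights $\omega(z)$, to be chosen, and give the latter height $0$. This defines a regular subdivision. Each cell is spanned by the generators at which a linear form, nowhere exceeding the heights, equals the height. So each cell is the cone of a pair $(B',Q')$ with $Q'$ a face of $Q$. We need only consider cells with $Q'=Q$. For these, the linear form vanishes on $W$. Its value at $(z,1,0)$ is therefore $\mu(\pi(z))$ for an affine function $\mu$.

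Suppose that the first step in the decomposition of $\pi(B)$ is defined by a convex function $\theta$. Take $\omega=\theta\circ\pi$. As $B$ is full, $\mu\leq\theta$ at all lattice points of $\pi(B)$. As the cells of $\theta$ are lattice polytopes, $\mu\leq\theta$ everywhere. The set $\tau=\{\mu=\theta\}$ contains $\pi(B')$, which has full dimension, so $\tau$ is a cell of $\theta$. We have
$$B'=\conv\big(B\cap\Z^n\cap\pi^{-1}(\tau)\big).$$
Thus $\pi(B')=\tau$ and $B'$ is full, and the induction hypothesis applies.

Suppose finally that $\pi(B)$ is a unimodular simplex. Choose one lattice point of $B$ over each vertex. Let $\omega$ be $0$ at these points and $1$ elsewhere. Then $\mu\leq0$ on $\pi(B)$, so $B'$ is spanned by chosen points. As $\pi(B')$ has full dimension, all of them occur, and $(B',Q)$ is split.
\end{proof}

Given an affine function $\varphi$, we say that a polytope has \emph{two levels} if $\varphi$ takes at most two values on its vertices. Slicing by level sets of $\varphi$ produces such polytopes, but it introduces denominators. The next lemma keeps these denominators prime to a given $\ell$.

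\begin{lemma}\label{levels}
Let $\ell$ be a prime and let $R=\Z_{(\ell)}$. Let $P$ be a polytope whose vertices have coordinates in $R$, and let $\varphi$ be a rational affine function. Then $P$ has a decomposition into simplices with two levels whose vertices have coordinates in $R$.
\end{lemma}

\begin{proof}
We use induction on $n=\dim P$, the case $n\leq1$ being trivial. It is enough to produce polytopes with two levels, since we can then triangulate them.

After triangulating $P$ and passing to barycentric coordinates, we may assume $P=\conv(e_0,\ldots,e_n)$. We may also assume that $\varphi$ is not constant. Subtracting a constant, renumbering and rescaling, we arrange that
$$\varphi(e_0)=0,\qquad\varphi(e_1)=1,\qquad\varphi(e_i)\in R\quad\text{for all }i.$$
Put $F=\conv(e_2,\ldots,e_n)$. Cut $P$ by $x_0+x_1=\varepsilon$, where $\varepsilon\in R\cap(0,1)$ is to be chosen.

\emph{The part $x_0+x_1\leq\varepsilon$.} This is $\varepsilon P+(1-\varepsilon)F$. A regular triangulation of $\conv(P\times\{0\}\cup F\times\{1\})$ without new vertices subdivides it into products $\varepsilon A+(1-\varepsilon)B$. Here $A$ and $B$ are faces of $P$ and $F$ with complementary directions. Applying the induction hypothesis to $B$, we may assume that $B$ is a simplex with two levels and with vertices over $R$. The finite list of the resulting $(A,B)$ does not depend on $\varepsilon$.

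Cut each product by the level sets of $\varphi$ through its vertices. The pieces have two levels. A new vertex is the intersection of an edge with a hyperplane
$$\varphi=\varepsilon\varphi(a)+(1-\varepsilon)\varphi(b),$$
where $a$ and $b$ are vertices of $A$ and $B$.

If $\varepsilon$ is small, an edge $\varepsilon[a',a'']+(1-\varepsilon)b'$ meets this hyperplane only when $\varphi(b')=\varphi(b)$. The intersection is then $\varepsilon a^*+(1-\varepsilon)b'$, with $a^*$ rational and independent of $\varepsilon$. If an edge $\varepsilon a'+(1-\varepsilon)[b',b'']$ crosses the hyperplane, we may assume $\varphi(b')=\varphi(b)\neq\varphi(b'')$, since $B$ has two levels. The intersection is then
$$\varepsilon a'+(1-\varepsilon)b'+\varepsilon\,\frac{\varphi(a)-\varphi(a')}{\varphi(b'')-\varphi(b')}\,(b''-b').$$
So every vertex has the form $b'+\varepsilon z$, with $z$ in a finite set of rational vectors independent of $\varepsilon$. Choose $\varepsilon\in R$ positive, small, and divisible by a high power of $\ell$. Then all these vertices have coordinates in $R$.

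\emph{The part $x_0+x_1\geq\varepsilon$.} The functions $y=(x_2,\ldots,x_n)$ and $t=\varphi$ are coordinates over $R$. In these coordinates, this part is given by
$$y\geq0,\qquad\sum y_i\leq1-\varepsilon,\qquad\lambda(y)\leq t\leq\lambda'(y),$$
where $\lambda=\sum_{i\geq2}\varphi(e_i)x_i$ and $\lambda'=\lambda+1-\sum y_i\geq\lambda+\varepsilon$. Apply Lemma \ref{cayley} to a large dilate, prime to $\ell$, of the standard simplex, and rescale. This decomposes the base into small simplices $\tau$ with vertices over $R$. If they are small enough, there is for each $\tau$ a number $t_\tau\in R$ with $\lambda<t_\tau<\lambda'$ on $\tau$. Cut the preimage of $\tau$ at $t=t_\tau$.

For the lower half, apply the induction hypothesis to $\tau$ and $\lambda$. Over a simplex on whose vertices $\lambda$ takes the values $\lambda_1\leq\lambda_2$, cut once more at $t=\lambda_2$. The pieces have two levels and vertices over $R$. The upper half is treated in the same way, using $\lambda'$.
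\end{proof}

\section{Uniform dilation bound}

We now prove Theorem \ref{dec} by induction on $n$. We can take $c_0=c_1=1$. Throughout this section, $n\geq2$ and $c_{n-1}$ has been found.

We begin with simplices having two levels. In dimension three, Kantor and Sarkaria \cite{KS} treat such a simplex by cutting a dilate along an intermediate level and choosing suitable lattice paths in the section. Lemma \ref{lift} takes the place of these paths.

\begin{proposition}\label{two}
Let $k\geq\max(n,c_{n-1})$ and $K\geq1$ be integers. There is an integer $\nu=\nu(n,k,K)$ with the following property. If $S\subset\R^n$ is an $n$-dimensional lattice simplex whose vertices lie in two parallel hyperplanes at lattice distance at most $K$, then $k^\nu S$ is decomposable.
\end{proposition}

\begin{proof}
For a pair $(A,Q)$ in $\R^{n-1}$ and positive integers $a,b,h$, put
$$Y(A,Q;a,b,h)=\conv\big(aQ\times\{0\}\ \cup\ (A+bQ)\times\{h\}\big).$$
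Its section at height $th$, for $0\leq t\leq1$, is $tA+((1-t)a+tb)Q$. Hence a decomposition of $C(A,Q)$ into cones of pairs $(B,Q')$ gives a decomposition of $Y(A,Q;a,b,h)$ into the polytopes $Y(B,Q';a,b,h)$.

In suitable lattice coordinates, $S=\conv(Q_1\times\{0\}\cup Q_2\times\{h\})$ with $h\leq K$. Cutting $kS$ at height $h$ gives $Y(Q_2,Q_1;k,k-1,h)$ and a reflected copy of $Y((k-1)Q_1,Q_2;k,1,(k-1)h)$. It therefore suffices to prove the following claim: \emph{if $a,b,h\leq K'$, then $k^\nu Y(A,Q;a,b,h)$ is decomposable for some $\nu$ depending only on $n,k,K'$ and $s=\dim Q$.}

We use induction on $s$, for all $K'$ at once. We have
$$kY(A,Q;a,b,h)=Y(kA+sQ,Q;ka,kb-s,kh),$$
and $kb-s\geq1$ because $k\geq n>s$. The polytope $\pi(kA)$ has dimension at most $n-1$, so it is decomposable. By Lemma \ref{lift}, the displayed polytope decomposes into pieces
$$Y'=Y(B,Q';a',b',h'),\qquad a',b',h'\leq kK'.$$
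The induction hypothesis applies when $Q'$ is a proper face of $Q$. There are no such pieces if $s=0$.

In the remaining case, $Q'=Q$ and $(B,Q)$ is split. Put $\beta(t)=(1-t)a'+tb'>0$. A point of $kY'$ at height $tkh'$ has the form $tz+\beta(t)y$ with $z\in kB$ and $y\in kQ$. Since $B$ and $Q$ have complementary directions, $(\beta(t)y,\beta(t))$ is an affine function of this point, with values in the cone over $kQ$.

Now $kQ$ has a decomposition into unimodular simplices $\sigma$. Pulling it back, we decompose $kY'$ into the lattice polytopes $Y(kB,\sigma;a',b',kh')$. As $B$ and $\sigma$ are unimodular simplices in complementary direct summands of $\Z^{n-1}$, the volumes of these polytopes are bounded in terms of $n,k,K'$. Lemma \ref{small} finishes the proof of the claim.
\end{proof}

Call an integer $c\geq c_{n-1}$ \emph{admissible} if $cP$ is decomposable for every $n$-dimensional lattice polytope $P$.

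\begin{proposition}\label{adm}
For every prime $\ell$, there is an admissible integer prime to $\ell$.
\end{proposition}

\begin{proof}
Triangulate $P$, and repeatedly subdivide simplices at interior lattice points. The process stops because volumes decrease. So we need only treat a simplex $S$ without interior lattice points.

By Khinchin's flatness theorem (see \cite{KL}), there is a constant $K_n$, depending only on $n$, and a nonconstant integral affine function $\varphi$ with $0\leq\varphi\leq K_n$ on $S$. In barycentric coordinates, there are only finitely many possibilities for $\varphi$. Apply Lemma \ref{levels} to the standard simplex and to each of them. Let $b$, prime to $\ell$, be a common denominator of all the vertices which occur. It depends only on $n$ and $\ell$.

Points with integral barycentric coordinates are lattice points. Hence $bS$ has a decomposition into lattice simplices, each with its vertices in two parallel hyperplanes at lattice distance at most $bK_n$. Choose $k\geq\max(n,c_{n-1})$ prime to $\ell$. By Proposition \ref{two}, $k^\nu b$ is admissible for large $\nu$.
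\end{proof}

\begin{proposition}\label{add}
Let $c$ be admissible and let $0\leq s<n$. There is an integer $m_s$, depending only on $n,c,s$, such that $c^{s+1}A+mQ$ is decomposable for every pair $(A,Q)$ in $\R^n$ with $\dim Q\leq s$ and every integer $m\geq m_s$.
\end{proposition}

\begin{proof}
For $s=0$, this is the definition of admissibility, with $m_0=1$. For $s\geq1$, put
$$m_s=sc^s+\max(m_{s-1},c_{n-1}).$$
If $\dim Q<s$, apply the case $s-1$ to $(cA,Q)$. If $\dim Q=s$, write
$$c^{s+1}A+mQ=c^s(cA+sQ)+m'Q,\qquad m'=m-sc^s.$$
The polytope $\pi(cA)$ is decomposable since $c\geq c_{n-1}$. Lemma \ref{lift} decomposes the sum into pieces $c^sB+m'Q'$.

If $Q'$ is a proper face of $Q$, the piece is decomposable by the case $s-1$. Otherwise $(B,Q)$ is split, and the piece is isomorphic, as a lattice polytope, to $c^sB\times m'Q$. The first factor is a dilate of a unimodular simplex. The second is decomposable because $s<n$ and $m'\geq c_{n-1}$. So the product is decomposable by Lemma \ref{cayley}.
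\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
By Proposition \ref{adm}, there are admissible integers $b_1,\ldots,b_r$ with greatest common divisor $1$. Let $m^*$ be a multiple of $b_1$ which exceeds the constant $m_{n-1}$ of Proposition \ref{add} for each $c=b_i$.

It suffices to treat an $n$-dimensional simplex $S$. Let $F$ be a facet of $S$. A hyperplane parallel to $F$ cuts $(m+b_i^n)S$ into a translate of $mS$ and the slab $b_i^nS+mF$. For $m\geq m^*$, the slab is decomposable by Proposition \ref{add}. As $m^*S$ is decomposable, so is $mS$ for all
$$m\in m^*+\Z_{\geq0}\,b_1^n+\cdots+\Z_{\geq0}\,b_r^n.$$
This set does not depend on $S$, and it contains all sufficiently large integers. This gives $c_n$, which we take to be at least $c_{n-1}$.
\end{proof}

\begin{remark}
The constants $c_n$ are effectively computable, but the proof makes them very large. The hypothesis of Theorem \ref{main} says that, on each outer facet, the lattice lengths of the edges have greatest common divisor at least $c_{n-1}$. We do not know whether it is enough for all these lengths to be large.
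\end{remark}

\section{Katz's $(A,B)$-polynomials}

In this section, we prove Theorem \ref{katz}. Let $\rho:\R^{n+1}\to\R^2$ be the map $(i,u)\mapsto(i,u_1+\cdots+u_n)$. The support $\cA$ of the family consists of the $(i,u)\in\Z\times\Z_{\geq0}^n$ whose image lies in
$$X=\{(A,j):0\leq j\leq d\}\cup\{(0,j):0\leq j\leq e\}\cup\{(-i,0):0\leq i\leq B\}\subset\Z^2.$$
The outer facets of $\Delta$ are the sets $\delta_\epsilon=\{(i,u):u\geq0,\ \rho(i,u)\in\epsilon\}$, where $\epsilon$ is an outer edge of $\conv(X)$.

For a set $X'\subset\Z^2$ spanning $\R^2$, let $N(X')$ be the exponent of $\Z^2/\Z X'$. It is the greatest common divisor of the $2\times2$ minors of $X'$, divided by the greatest common divisor of its entries.

\begin{lemma}\label{ksuff}
If $p\equiv1\bmod N(\{x,x'\})$ for all consecutive points $x,x'$ of $X$ on an outer edge, then $\cA$ is generically ordinary at $p$.
\end{lemma}

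\begin{proof}
Cut $\delta_\epsilon$ into the preimages of the segments $[x,x']$. Each has the form in Lemma \ref{cayley}, with $r=2$, for the lattice
$$\Lambda=\Z^{n+1}\cap\rho^{-1}(\Z x+\Z x').$$
Its points in $\Lambda$ belong to $\cA$. It therefore decomposes into simplices whose vertices lie in $\cA$ and form a basis of $\Lambda$. Since $\Z^{n+1}/\Lambda\cong\Z^2/(\Z x+\Z x')$, Proposition \ref{suff} applies.
\end{proof}

\begin{lemma}\label{knec}
Let $n\geq2$. If $\cA$ is generically ordinary at $p$, then $p\equiv1\bmod N(X\cap\epsilon)$ for every outer edge $\epsilon$ on which the second coordinate is not constant.
\end{lemma}

\begin{proof}
Put $\Gamma=\Z^2/\Z(X\cap\epsilon)$. For $\gamma\in\Gamma$ and $c>0$, let $Z(\gamma,c)$ be the set of lattice points of class $\gamma$ in the relative interior of $c\epsilon$. This is a finite arithmetic progression whose difference depends only on $\epsilon$. For each $\gamma$, it is nonempty for some $c$.

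Apply Proposition \ref{nec}, with the homomorphism $\Z^{n+1}\to\Gamma$ induced by $\rho$, to the face of $\delta_\epsilon$ on which $u_l=0$ for $l\geq2$. It shows that multiplication by $p$ is surjective on $\Gamma$, hence bijective, and that
$$\#Z(\gamma,c)=\#Z(p\gamma,c).$$
Next apply it to the face on which $u_l=0$ for $l\geq3$. A point $(i,j)\in Z(\gamma,c)$ has $j-1$ lattice preimages in the relative interior of the cone over this face. Hence the sum of the second coordinates is also the same on $Z(\gamma,c)$ and $Z(p\gamma,c)$.

The second coordinate is injective on $c\epsilon$. So, when nonempty, the two progressions have the same length, difference and barycentre. They are therefore equal, and $p\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{katz}]
We compare the moduli in the two lemmas. In all cases, the edge from $(A,0)$ to $(A,d)$ contributes $A$ to both.

If $e<dB/(A+B)$, the only other outer edge joins $(A,d)$ to $(-B,0)$ and contains no other point of $X$. It contributes $dB/(A,B,d)$ to both lemmas.

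If $e>dB/(A+B)$, the other outer edges join $(0,e)$ to $(A,d)$ and to $(-B,0)$. They contain no other points of $X$, and contribute $Ae/(A,d,e)$ and $[B,e]$. The least common multiple of the three contributions is $N$. Lemma \ref{knec} applies to all three edges unless $e=d$. In that case $N=[A,B,d]$ is already forced by the two edges to which it does apply.

If $e=dB/(A+B)$, the consecutive pairs are the same as in the previous case, so $p\equiv1\bmod N$ is sufficient. Write $A=ga$ and $B=gb$ with $(a,b)=1$. Then $d=(a+b)c$ and $e=bc$ for an integer $c$. The three collinear points $(A,d)$, $(0,e)$, $(-B,0)$ contribute $eg/(g,c)=b[g,c]$ to Lemma \ref{knec}. Finally,
$$[A,\,b[g,c]]=b[A,c]=\frac{Ae}{(A,d,e)},$$
and this number is divisible by $B$. So it equals $N$.
\end{proof}

\end{document}
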